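# A short proof of consistency for depth-based nearest-neighbor classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paindaveine and Van Bever showed that nearest-neighbor classifiers built from the depth of a symmetrized sample are Bayes consistent when the class densities are continuous almost everywhere. We give a short proof that uses neither the convergence of depth regions nor the consistency of a regression estimator. One chain of inequalities confines the neighbors to a fixed ball on which the Bayes decision is constant, and Chebyshev's inequality settles the vote. As in the original argument, the sample depth must be consistent for the *symmetrized* sample. We show by example that this reading of the hypothesis cannot be avoided, and we verify it for classical depths.

*Keywords:* Bayes consistency; classification; nearest neighbors; statistical depth; symmetrization.

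## 1. Introduction

Let $(\mathbf X,Y)$ be a random pair in $\mathbb R^d\times\{0,1\}$, and put $\eta(\mathbf x)=\mathbb P[Y=1\mid \mathbf X=\mathbf x]$. No classifier $m:\mathbb R^d\to\{0,1\}$ has a smaller error probability than the Bayes rule $m_{\rm Bayes}(\mathbf x)=\mathbb I[\eta(\mathbf x)>1/2]$. Indeed, given $\mathbf X=\mathbf x$, the decisions $0$ and $1$ are wrong with probabilities $\eta(\mathbf x)$ and $1-\eta(\mathbf x)$, so that

$$
\mathbb P[m(\mathbf X)\ne Y]-\mathbb P[m_{\rm Bayes}(\mathbf X)\ne Y]
=\int |2\eta(\mathbf x)-1|\;\mathbb I[m(\mathbf x)\ne m_{\rm Bayes}(\mathbf x)]\,P(d\mathbf x),
\tag{1.1}
$$

where $P$ is the distribution of $\mathbf X$; see Theorem 2.2 in Devroye, Györfi and Lugosi [4]. A classifier trained on independent copies $(\mathbf X_i,Y_i)$, $i=1,\ldots,n$, of $(\mathbf X,Y)$ is *consistent* if this difference, computed conditionally on the training sample, tends to zero in probability.

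Statistical depth offers a way to classify that does not depend on the coordinate system. Early depth-based rules, such as those studied in Ghosh and Chaudhuri [7] and in Li, Cuesta-Albertos and Liu [9], compare the depths of a point in the two populations, and their Bayes consistency was obtained in elliptical models. Paindaveine and Van Bever [11] used depth instead to select the nearest neighbors of the point. Their main result is that the ensuing majority vote is consistent for all class densities that are continuous almost everywhere.

Their proof, the only one we know of, has four stages. The population depth regions are first described by radial functions, which are shown to tend uniformly to zero. This is transferred to the sample regions through a contour convergence theorem of Zuo and Serfling [15]. A bias–variance decomposition, following Biau *et al.* [1], then shows that the local average of the labels estimates $\eta$ consistently in quadratic mean. Lastly, a plug-in inequality leads back to classification.

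The present proof dispenses with these intermediate results. By (1.1), it is enough to find the *sign* of $2\eta(\mathbf x)-1$. The neighborhoods therefore need not be shown to shrink: it suffices that the neighbors lie in one fixed ball on which that sign prevails. For this, no depth region has to be examined, since an observation fails to be among the $k$ neighbors as soon as $k$ others are strictly deeper.

The ingredients have precedents. Comparing a nearest-neighbor vote directly with the Bayes decision is the approach of Chaudhuri and Dasgupta [2] for neighbors defined by a fixed metric. Controlling a random function outside a ball through its values on the boundary is the device of Lemma 2 in Hjort and Pollard [8], with convexity replaced here by monotonicity along rays. Counting the observations in a small neighborhood goes back to Cover and Hart [3] and is also done in [1] and [11].

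Section 2 sets out the depth axioms and the definition of neighbors. Section 3 states the theorem, and Section 4 records some by-products of the argument. All proofs are in the Appendix.

## 2. Depth functions and neighbors

### 2.1. Properties of depth functions

A depth function associates with a probability measure $Q$ on $\mathbb R^d$ a bounded mapping $D(\cdot,Q):\mathbb R^d\to[0,\infty)$, whose maximizers are called deepest points. We say that $Q$ is symmetric about $\boldsymbol\theta$ if it is invariant under $\mathbf y\mapsto2\boldsymbol\theta-\mathbf y$. The following properties carry the labels they have in [11]; the first two come from Zuo and Serfling [14].

- **(P2)** If $Q$ is symmetric about $\boldsymbol\theta$, then $\boldsymbol\theta$ is a deepest point for $Q$.
- **(P3)** If $\boldsymbol\theta$ is a deepest point for $Q$, then $D(\mathbf z,Q)\le D(\mathbf z',Q)$ whenever $\mathbf z'$ lies on the segment $[\boldsymbol\theta,\mathbf z]$.
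- **(Q1)** If $Q$ is symmetric about $\boldsymbol\theta$, with a density that is positive at $\boldsymbol\theta$, then $D(\cdot,Q)$ is continuous on some neighborhood of $\boldsymbol\theta$.
- **(Q2)** For such a $Q$, one has $D(\mathbf y,Q)<D(\boldsymbol\theta,Q)$ for every $\mathbf y\ne\boldsymbol\theta$.

We apply (Q1) and (Q2) only to densities that are also continuous at $\boldsymbol\theta$. The other two axioms of [14], affine invariance (P1) and vanishing at infinity (P4), are not needed for consistency.

### 2.2. Symmetrization and neighbors

Fix $\mathbf x\in\mathbb R^d$. Let $P_{\mathbf x}$ be the equal mixture of the distributions of $\mathbf X$ and $2\mathbf x-\mathbf X$. Let $P^{(n)}_{\mathbf x}$ be the empirical distribution of the $2n$ points $\mathbf X_i$ and $2\mathbf x-\mathbf X_i$, $i=1,\ldots,n$. Both measures are symmetric about $\mathbf x$.

For $k\le n$, the *$k$ depth-based neighbors* of $\mathbf x$ are the observations in the smallest region $\{\mathbf y:D(\mathbf y,P^{(n)}_{\mathbf x})\ge\alpha\}$ that contains at least $k$ of $\mathbf X_1,\ldots,\mathbf X_n$. This region is obtained by taking for $\alpha$ the $k$th largest depth of an observation. The neighbors are therefore indexed by

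$$
I_{n,k}(\mathbf x)=\Big\{i:\ \#\big\{j: D(\mathbf X_j,P^{(n)}_{\mathbf x})>D(\mathbf X_i,P^{(n)}_{\mathbf x})\big\}<k\Big\}.
\tag{2.1}
$$

This set does not involve the labels. It has at least $k$ elements, and possibly more because of ties.

## 3. Consistency of depth-based $k$NN classifiers

### 3.1. The classifier

The classifier of [11] is the majority vote of the $k_n$ neighbors:

$$
\hat m^{(n)}_D(\mathbf x)=\mathbb I[V_n(\mathbf x)>0],
\qquad
V_n(\mathbf x)=\sum_{i\in I_{n,k_n}(\mathbf x)}(2Y_i-1).
\tag{3.1}
$$

As usual, the depths in (2.1) are taken to be measurable in $(\mathbf x,\mathbf X_1,\ldots,\mathbf X_n)$, so that error probabilities are defined.

### 3.2. Main result

The remaining hypothesis is that the sample depth used by the classifier is consistent.

- **(Q3)** If the $\mathbf X_i$ are i.i.d. with an absolutely continuous distribution $P$, then, for every $\mathbf x$ and every bounded Borel set $B$,
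$$\sup_{\mathbf y\in B}\big|D(\mathbf y,P^{(n)}_{\mathbf x})-D(\mathbf y,P_{\mathbf x})\big|\to0\quad\text{almost surely.}$$

This wording requires a comment. In [11], the condition is printed for the ordinary empirical distribution $Q^{(n)}$ of an i.i.d. sample from $Q$, with $Q^{(n)}$ and $Q$ in place of $P^{(n)}_{\mathbf x}$ and $P_{\mathbf x}$. Call that version (Q3$_{\rm iid}$). The proof in [11] nevertheless relies on the version above. Its Lemma A.2 applies Theorem 4.1 of [15] to the regions of the symmetrized sample, and that theorem assumes uniform convergence of the corresponding depth on bounded sets; see also Section 4 of Dyckerhoff [6].

No proof could avoid this reading: Proposition A.2 shows that the theorem would be false under (Q3$_{\rm iid}$) alone. Proposition A.1 verifies (Q3) for the halfspace, simplicial and Mahalanobis depths.

**Theorem 3.1** (Paindaveine and Van Bever [11])**.** *Suppose that $D$ has properties* (P2), (P3) *and* (Q1)–(Q3)*, and that the positive integers $k_n$ satisfy $k_n\to\infty$ and $k_n/n\to0$. Suppose that, given $Y=j$, the vector $\mathbf X$ has a density $f_j$ that is continuous Lebesgue-almost everywhere, $j=0,1$. Then, with $\mathcal D_n$ the sigma-algebra generated by the training sample,*

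$$
\mathbb P\big[\hat m^{(n)}_D(\mathbf X)\ne Y\mid\mathcal D_n\big]-\mathbb P\big[m_{\rm Bayes}(\mathbf X)\ne Y\big]\to0
\quad\text{in probability.}
$$

## 4. Final comments

The proof counts a tied vote as an error. It therefore covers every way of resolving tied votes, including the one used in the numerical work of [11].

It also covers a data-driven number of neighbors, chosen for instance by cross-validation, in a range $a_n\le k\le b_n$ with $a_n\to\infty$ and $b_n/n\to0$. The sets (2.1) increase with $k$, so it is enough to confine the neighbors for $k=b_n$. Hoeffding's inequality and a union bound then replace the right-hand side of (A.3) by $\sum_{k\ge a_n}e^{-k\delta^2/2}$, which tends to zero.

Finally, (P2) and (P3) enter only through the bound $g_n(\mathbf z)\le g(\mathbf z')+\varepsilon$ in (A.2). If the convergence in (Q3) is uniform on $\mathbb R^d$, one may argue instead that $g_n(\mathbf z)\le g(\mathbf z)+\varepsilon\le g(\mathbf z')+\varepsilon$, which requires these properties for $P_{\mathbf x}$ only. This is useful for the simplicial depth, which has them at symmetric absolutely continuous distributions (Liu [10]) but may lack them at discrete ones [14].

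The argument does not address whether these classifiers are universally consistent in the sense of Stone [13].

## Appendix: Proofs

**Proof of Theorem 3.1.** Let $f=\pi_0f_0+\pi_1f_1$, with $\pi_j=\mathbb P[Y=j]$, be the density of $\mathbf X$, and take $\eta=\pi_1f_1/f$ on $\{f>0\}$. By (1.1) and Fubini's theorem, the difference in the statement is nonnegative and has expectation

$$
\int|2\eta(\mathbf x)-1|\;\mathbb P\big[\hat m^{(n)}_D(\mathbf x)\ne m_{\rm Bayes}(\mathbf x)\big]\,f(\mathbf x)\,d\mathbf x .
$$

By dominated convergence and Markov's inequality, it suffices to show that the probability in the integrand tends to zero whenever $f(\mathbf x)>0$, $\eta(\mathbf x)\ne1/2$, and $f_0,f_1$ are continuous at $\mathbf x$. Fix such an $\mathbf x$, let $s$ be the sign of $2\eta(\mathbf x)-1$, and write $g=D(\cdot,P_{\mathbf x})$ and $g_n=D(\cdot,P^{(n)}_{\mathbf x})$.

*The neighbors.* The density $\mathbf y\mapsto\{f(\mathbf y)+f(2\mathbf x-\mathbf y)\}/2$ of $P_{\mathbf x}$ is positive at $\mathbf x$. By (Q1) and the continuity of $f$ and $\eta$ at $\mathbf x$, there are $\delta>0$ and a closed ball $B$ centered at $\mathbf x$ on which $g$ is continuous, $f>0$ and $s(2\eta-1)\ge\delta$. By (Q2) and compactness,

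$$
3\varepsilon:=g(\mathbf x)-\max_{\partial B}g>0 .
$$

The set $U=\{\mathbf y\in B:g(\mathbf y)>g(\mathbf x)-\varepsilon\}$ is a neighborhood of $\mathbf x$, so $P[U]>0$. Since $k_n/n\to0$, property (Q3) and the strong law of large numbers show that, almost surely for all large $n$,

$$
|g_n-g|\le\varepsilon\ \text{ on }B,\qquad\text{and}\qquad U\text{ contains at least }k_n\text{ observations.}
\tag{A.1}
$$

Assume (A.1). Let $\mathbf y\in U$ and $\mathbf z\notin B$, and let $\mathbf z'$ be the point where the segment $[\mathbf x,\mathbf z]$ meets $\partial B$. Properties (P2) and (P3), applied to $P^{(n)}_{\mathbf x}$, give the first inequality in

$$
g_n(\mathbf z)\le g_n(\mathbf z')\le g(\mathbf z')+\varepsilon\le g(\mathbf x)-2\varepsilon<g(\mathbf y)-\varepsilon\le g_n(\mathbf y).
\tag{A.2}
$$

Thus at least $k_n$ observations are strictly deeper than any point outside $B$. By (2.1), the event $G_n$ that all the neighbors lie in $B$ satisfies $\mathbb P[G_n]\to1$.

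*The vote.* Condition on $\mathbf X_1,\ldots,\mathbf X_n$. This determines the neighbors, their number $K\ge k_n$, and whether $G_n$ occurs. The variables $2Y_i-1$ are conditionally independent, with means $2\eta(\mathbf X_i)-1$ and variances at most one. On $G_n$, therefore, $sV_n(\mathbf x)$ has conditional mean at least $\delta K$ and conditional variance at most $K$. Chebyshev's inequality gives

$$
\mathbb P\big[sV_n(\mathbf x)\le0\mid\mathbf X_1,\ldots,\mathbf X_n\big]\le\frac{K}{(\delta K)^2}\le\frac1{\delta^2k_n}\qquad\text{on }G_n.
\tag{A.3}
$$

The classifier agrees with the Bayes rule at $\mathbf x$ when $sV_n(\mathbf x)>0$. Hence

$$
\mathbb P\big[\hat m^{(n)}_D(\mathbf x)\ne m_{\rm Bayes}(\mathbf x)\big]\le\mathbb P[G_n^c]+\frac1{\delta^2k_n}\to0 .\qquad\square
$$

The two remaining results concern hypothesis (Q3) and play no part in the proof above. They involve the following depths.

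- The halfspace depth $D_H(\mathbf y,Q)$ is the infimum of $Q[H]$ over the closed halfspaces $H$ containing $\mathbf y$.
- The simplicial depth $D_S(\mathbf y,Q)$ is the probability that $\mathbf y$ lies in the convex hull of $d+1$ independent points drawn from $Q$.
- The Mahalanobis depth is $\{1+(\mathbf y-\boldsymbol\mu)^{\top}\boldsymbol\Sigma^{-1}(\mathbf y-\boldsymbol\mu)\}^{-1}$, where we take for $\boldsymbol\mu$ and $\boldsymbol\Sigma$ the mean and covariance matrix of $Q$.

**Proposition A.1.** *The halfspace and simplicial depths satisfy* (Q3)*, even with $B=\mathbb R^d$. The Mahalanobis depth satisfies* (Q3) *when $P$ has finite second moments.*

**Proof.** We use a theorem of Ranga Rao [12]: if probability measures $Q_n$ on $\mathbb R^d$ converge weakly to an absolutely continuous $Q$, then $Q_n[C]\to Q[C]$ uniformly over convex Borel sets $C$. Almost surely, the empirical distribution of the $\mathbf X_i$ converges weakly to $P$, and hence $P^{(n)}_{\mathbf x}$ converges weakly to $P_{\mathbf x}$. Therefore

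$$\rho_n:=\sup_C\big|P^{(n)}_{\mathbf x}[C]-P_{\mathbf x}[C]\big|\to0\quad\text{almost surely.}$$

The two halfspace depths differ by at most $\rho_n$.

For fixed $\mathbf y,\mathbf z_1,\ldots,\mathbf z_d$, consider the set of $\mathbf z$ such that $\mathbf y$ lies in the convex hull of $\mathbf z,\mathbf z_1,\ldots,\mathbf z_d$. It is either $\mathbb R^d$ or the closed convex cone $\{\mathbf y+\sum_it_i(\mathbf y-\mathbf z_i):t_i\ge0\}$. Changing the distribution of one vertex at a time thus shows that the two simplicial depths differ by at most $(d+1)\rho_n$. Using the $U$-statistic version of the sample depth adds a term that is $O(1/n)$ uniformly in $\mathbf y$.

Finally, $P^{(n)}_{\mathbf x}$ and $P_{\mathbf x}$ both have mean $\mathbf x$. The covariance matrix of the former is $n^{-1}\sum_i(\mathbf X_i-\mathbf x)(\mathbf X_i-\mathbf x)^{\top}$. It converges almost surely to that of the latter, which is positive definite. This gives the last claim. $\square$

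**Proposition A.2.** *Let $d\ge2$. There is a depth function that satisfies* (P1)–(P4), (Q1), (Q2) *and, for every distribution,* (Q3$_{\rm iid}$)*, but for which the conclusion of Theorem 3.1 fails.*

**Proof.** The idea is to truncate $D_H$ at a level that detects exact symmetry of a sample. Write $a(Q)=\sup_{\mathbf y}Q[\{\mathbf y\}]$, and note that $a(Q*Q)\le a(Q)$, where $*$ denotes convolution. Put

$$
D(\mathbf y,Q)=\min\{D_H(\mathbf y,Q),\,c(Q)\},\qquad c(Q)=1+a(Q)-\frac{a(Q*Q)}{a(Q)},
$$

with $c(Q)=1$ if $a(Q)=0$.

The halfspace depth has all the properties listed in the statement, and its upper level sets are convex; see Donoho and Gasko [5], [14], [15] and Theorem A.1 in [11]. Since $c$ is positive and affine invariant, $D$ inherits (P1), (P2) and (P4). Its upper level sets are convex, which gives (P3). It equals $D_H$ when $Q$ has a density, which gives (Q1) and (Q2).

For (Q3$_{\rm iid}$), it suffices to show that $c(Q^{(n)})\to c(Q)$ almost surely. Suppose first that $a(Q)>0$. The Glivenko–Cantelli theorem for singletons gives $r_n:=\sup_{\mathbf y}|Q^{(n)}[\{\mathbf y\}]-Q[\{\mathbf y\}]|\to0$ almost surely, and $|a(Q^{(n)})-a(Q)|\le r_n$. The identity

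$$Q^{(n)}*Q^{(n)}-Q*Q=(Q^{(n)}-Q)*(Q^{(n)}+Q)$$

shows that $|a(Q^{(n)}*Q^{(n)})-a(Q*Q)|\le2r_n$. Hence $c(Q^{(n)})\to c(Q)$.

Suppose next that $a(Q)=0$, and let $\mathbf Z_1,\mathbf Z_2,\ldots$ be the sample from $Q$. The sums $\mathbf Z_i+\mathbf Z_j$, $i\le j$, are almost surely distinct. For $n\ge2$ we then have $a(Q^{(n)})=1/n$ and $a(Q^{(n)}*Q^{(n)})=2/n^2$, so $c(Q^{(n)})=1-1/n\to1=c(Q)$.

Now let the two classes be equally likely and uniformly distributed on disjoint balls, so that the Bayes error is zero. Almost surely, the $2n$ points defining $P^{(n)}_{\mathbf x}$ are distinct for all but finitely many $\mathbf x$. For such an $\mathbf x$, we have $a(P^{(n)}_{\mathbf x})=1/(2n)$, and $P^{(n)}_{\mathbf x}*P^{(n)}_{\mathbf x}$ gives mass $1/(2n)$ to the point $2\mathbf x$. Thus $c(P^{(n)}_{\mathbf x})=1/(2n)$.

Every observation has halfspace depth at least $1/(2n)$ with respect to $P^{(n)}_{\mathbf x}$, so its $D$-depth is exactly $1/(2n)$. All $n$ observations are then neighbors of $\mathbf x$, whatever the value of $k_n$. The classifier (3.1) is therefore constant outside a finite set, and its conditional error probability is $1/2$ for every $n$. $\square$

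## References

[1] Biau, G., Devroye, L., Dujmović, V. and Krzyżak, A. (2012). An affine invariant $k$-nearest neighbor regression estimate. *J. Multivariate Anal.* **112** 24–34.

[2] Chaudhuri, K. and Dasgupta, S. (2014). Rates of convergence for nearest neighbor classification. In *Advances in Neural Information Processing Systems* **27**. arXiv:1407.0067.

[3] Cover, T.M. and Hart, P.E. (1967). Nearest neighbor pattern classification. *IEEE Trans. Inform. Theory* **13** 21–27.

[4] Devroye, L., Györfi, L. and Lugosi, G. (1996). *A Probabilistic Theory of Pattern Recognition*. New York: Springer.

[5] Donoho, D.L. and Gasko, M. (1992). Breakdown properties of location estimates based on halfspace depth and projected outlyingness. *Ann. Statist.* **20** 1803–1827.

[6] Dyckerhoff, R. (2016). Convergence of depths and depth-trimmed regions. arXiv:1611.08721.

[7] Ghosh, A.K. and Chaudhuri, P. (2005). On maximum depth and related classifiers. *Scand. J. Statist.* **32** 327–350.

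[8] Hjort, N.L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Preprint, arXiv:1107.3806.

[9] Li, J., Cuesta-Albertos, J.A. and Liu, R.Y. (2012). DD-classifier: Nonparametric classification procedure based on DD-plot. *J. Amer. Statist. Assoc.* **107** 737–753.

[10] Liu, R.Y. (1990). On a notion of data depth based on random simplices. *Ann. Statist.* **18** 405–414.

[11] Paindaveine, D. and Van Bever, G. (2015). Nonparametrically consistent depth-based classifiers. *Bernoulli* **21** 62–82. arXiv:1204.2996.

[12] Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. *Ann. Math. Statist.* **33** 659–680.

[13] Stone, C.J. (1977). Consistent nonparametric regression. *Ann. Statist.* **5** 595–645.

[14] Zuo, Y. and Serfling, R. (2000). General notions of statistical depth function. *Ann. Statist.* **28** 461–482.

[15] Zuo, Y. and Serfling, R. (2000). Structural properties and convergence results for contours of sample statistical depth functions. *Ann. Statist.* **28** 483–499.
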